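# Optimal Cycles in No-Wait Robotic Cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a line of $m$ machines in which one robot moves identical parts and no part may wait. A cycle has degree $k$ if it repeats after $k$ parts. Agnetis (2000) proved for $m=2,3$ that some cycle of degree at most $m-1$ maximizes throughput, and conjectured the same for every $m$. We show that the conjecture fails for every $m\ge4$, with an explicit four-machine counterexample. We then show that no function of $m$ bounds the degree. For every sufficiently large fixed $m$, the least optimal degree is unbounded over integer data, and with irrational data there may be no optimal cycle. For every sufficiently large fixed $m$, deciding whether a given throughput is achievable is PSPACE-complete. All results hold with equally spaced machines.

## 1. Introduction

In many production lines, a part must leave each machine the moment its processing ends. In electroplating, for example, a hoist carries parts along a row of tanks, and a part left too long in a bath is ruined. Such a line is called a *no-wait robotic cell*. Once a part is released, all its moves are determined. The planner chooses only the release times, and must ensure that the robot is never needed in two places at once.

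These lines are usually run in cycles. The *degree* of a cycle is the number of parts released before the pattern repeats. Cycles of degree one need not be optimal, so the planner must decide how high a degree to consider. Agnetis (2000) conjectured that degree $m-1$ always suffices for a cell with $m$ machines. If so, a line of fixed length could be optimized by examining a fixed list of robot move sequences.

We disprove this conjecture and show that it cannot be repaired by a larger bound. To be specific:

1. For every $m\ge4$, there is a cell in which a cycle of degree $2m-4$ beats all cycles of lower degree (Theorem 1). The conjecture therefore holds exactly for $m=2,3$.
2. For every sufficiently large fixed $m$, the least optimal degree is unbounded. With irrational data, an aperiodic schedule can beat every cycle (Theorem 2).
3. For every sufficiently large fixed $m$, deciding whether a given throughput is achievable is PSPACE-complete (Theorem 3).

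A cell forbids certain differences between release times. Theorem 1 uses two forbidden intervals, which force an occasional long pause, and spaces these pauses as far apart as possible. For the other two theorems, we show that a cell can impose essentially arbitrary constraints on sums of consecutive gaps. Small shifts of the release times can then store a number and pass it from part to part.

**Organization of the Paper.** Section 2 discusses earlier work, and Section 3 defines the model. Section 4 gives the counterexamples. Section 5 treats unbounded degree and complexity, and Section 6 lists what remains open. The proofs are in the Appendix.

## 2. Related Work

*Robotic Cells.* When parts may wait on machines, Crama and van de Klundert (1997) find the best cycle of degree one in polynomial time. Dawande et al. (2005) show that cyclic schedules are optimal in that model when the data are rational. Brauner (2008) surveys the production of identical parts and its open questions.

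*The No-Wait Case.* Describing feasibility by forbidden intervals is standard. It underlies the polynomial algorithms for degree one (Levner et al. 1997) and degree two (Che et al. 2003), and our Lemma 1 is a form of it. Agnetis (2000) proves his conjecture for two and three machines. For cells with equal processing times, Mangione et al. (2003) confirm it in several cases, and Pavlov (2013) solves the case of five machines. The report *Degree of the dominant cycles in no-wait robotic cells* gives instances that need degree $m-1$ for $m=4$, and at least $m-1$ for $m=5$. We know of no earlier instance that needs degree $m$ or more.

*Counters and Clocks.* Storing a counter as a small time offset is a familiar device for timed automata (Alur et al. 1993), and identifying labels by their differences is the usual use of Sidon sets. We borrow both ideas. A cell, however, has no control states and applies the same constraint to every pair of parts. Our task is to build the states and the offsets from that single constraint.

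## 3. Model and Preliminaries

A cell has an input station $M_0$, machines $M_1,\dots,M_m$ with $m\ge2$, and an output station $M_{m+1}$, arranged on a line. The robot travels from $M_i$ to $M_j$ in time $\delta|i-j|$, where $\delta>0$. Loading and unloading each take time $\varepsilon\ge0$. The robot and each machine hold at most one part. Every part spends exactly $p_i\ge0$ time units on $M_i$.

*Activity* $A_i$, for $0\le i\le m$, moves a part from $M_i$ to $M_{i+1}$ and lasts $\delta+2\varepsilon$. A part released at time $t$ starts $A_i$ at time $t+z_i$, where
$$z_i=p_1+\dots+p_i+i(\delta+2\varepsilon).$$
A *schedule* is a sequence of release times $t_0<t_1<\cdots$, and its *gaps* are the differences $t_{n+1}-t_n$. It is *feasible* if the following hold.

- **(F1)** Whenever an activity $A_i$ precedes an activity $A_j$, their starting times are at least $\delta+2\varepsilon+\delta|i+1-j|$ apart.
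- **(F2)** For $1\le i\le m$, each part's $A_{i-1}$ comes after the previous part's $A_i$.

For consecutive activities, (F1) gives the robot time to finish one and reach the next. The triangle inequality extends it to all pairs. Condition (F2) says that a machine is emptied before it is loaded again.

The *cycle time* of a schedule is $\liminf_n t_n/n$, the reciprocal of its throughput. Let $C^*$ be its infimum over feasible schedules.

**Definition 1 (Cycle).** A *cycle of degree $k$* is a feasible schedule with $t_{n+k}=t_n+kC$ for all $n$ and some $C$. It is *optimal* if $C=C^*$. We write $\kappa$ for the least degree of an optimal cycle, with $\kappa=\infty$ if there is none.

Agnetis's conjecture states that $\kappa\le m-1$.

**Remark 1 (Repeating Move Sequences).** One may instead require only that the order of the activities repeats every $k$ parts. Such a schedule with $t_n/n\to C$ can be converted into a cycle of degree $k$ with cycle time $C$, as shown in the Appendix. Our lower bounds therefore apply under either convention.

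Let $g=\max_i p_i+4\delta+4\varepsilon$. For $0\le j<i\le m$, put $P_{ji}=p_{j+1}+\dots+p_i$ and define the *hole*
$$H_{ji}=\big(P_{ji}+2\varepsilon(i-j-1),\ \ P_{ji}+2(\delta+\varepsilon)(i-j+1)\big).\tag{1}$$
This open interval has width $2\delta(i-j+1)+4\varepsilon$.

**Lemma 1 (Forbidden Differences).** *Let $F$ be the union of $(0,g)$ and all the holes. A schedule is feasible if and only if $t_{n'}-t_n\notin F$ for all $n<n'$. Moreover, $F\subseteq(0,mg)$.*

The next result gives the upper bounds against which our constructions should be compared.

**Proposition 1 (Upper Bounds).**

1. *If all data are integers, then $\kappa\le(mg)^{m-2}$. Deciding whether $C^*\le C$ for a given rational $C$ is in PSPACE.*
2. *For arbitrary data and every $k$, the infimum of the cycle times of cycles of degree $k$ is at most $(1+(m-1)/k)\,C^*$.*

## 4. Small Cells: Counterexamples to the Conjecture

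We begin with an instance that can be checked by hand.

**Example 1 (Four Machines).** Let $\delta=1$, $\varepsilon=0$ and $p=(12,24,22,20)$. Then $g=28$ and
$$F=(0,28)\cup(36,42)\cup(42,52)\cup(58,66)\cup(66,74)\cup(78,88).$$
Repeat the gaps $36,30,28,30$. Two consecutive gaps sum to $58$ or $66$, and three or more sum to at least $88$. No difference lies in $F$, so this is a cycle of degree four with cycle time $124/4=31$. One period of the robot's work is as follows.

| Time | 0 | 3 | 8 | 13 | 24 | 31 | 36 | 38 | 49 | 52 |
|---|---|---|---|---|---|---|---|---|---|---|
| Activity | $A_0$ | $A_3$ | $A_2$ | $A_1$ | $A_4$ | $A_3$ | $A_0$ | $A_2$ | $A_1$ | $A_4$ |

| Time | 61 | 66 | 74 | 79 | 82 | 94 | 97 | 104 | 107 | 118 |
|---|---|---|---|---|---|---|---|---|---|---|
| Activity | $A_3$ | $A_0$ | $A_2$ | $A_1$ | $A_4$ | $A_0$ | $A_3$ | $A_2$ | $A_1$ | $A_4$ |

Now consider any cycle of degree $k\le3$. Three consecutive gaps sum to at least $84$, and hence to at least $88$. The mean gap therefore exceeds $29$. Some two consecutive gaps must then sum to more than $58$, and hence to at least $66$.

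For $k\le2$, the cycle time is thus at least $33$. For $k=3$, it is at least $(66+28)/3>31$. So $\kappa\ge4$.

The same mechanism works for any longer cell.

**Theorem 1 (Failure of the Conjecture).** *For every $m\ge4$, $\delta>0$ and $\varepsilon\ge0$, there are processing times for which some cycle of degree $2m-4$ has a smaller cycle time than every cycle of lower degree. In particular, $\kappa\ge2m-4\ge m$.*

To see the idea, put $r=m-2$ and call the excess of a gap over $g$ its *slack*. One hole forces any $r+1$ consecutive slacks to have at least a certain small sum. Another forces any $r$ consecutive slacks to have a sum that is either smaller still or large. The small option cannot always be taken, so every cycle contains a large sum. It is possible to pay for this only once every $2r$ parts, whereas a shorter cycle must pay more often.

## 5. Large Cells: Unbounded Degree and Complexity

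We now show that one cell of fixed length can simulate a machine with real-valued registers. Section 5.1 passes from cells to constraints on sums of consecutive gaps. Section 5.2 encodes registers in such constraints, and Section 5.3 draws the consequences. Throughout, $\delta=1$ and $\varepsilon=0$, until we rescale time to obtain integer data.

### 5.1. Window Systems

**Definition 2 (Window System).** A *window system* is a list of nonempty sets $S_1,\dots,S_R\subset\mathbb R$. Each is a finite union of compact intervals, possibly single points, at mutual distance at least one.

A *solution* is a finite or infinite sequence $(y_n)$ such that $y_{n+r}-y_n\in S_r$ whenever $1\le r\le R$ and both terms are defined. The system has *spread* $L$, a positive integer, if every $S_r$ lies in $[-L,L]$ and any two terms of any solution differ by at most $L$.

**Lemma 2 (Realization).** *Given $R$, $L$ and $c$, there is an $m_0$ with the following property. For each $m\ge m_0$, there are positive integers $G$ and $\lambda$ such that every window system with $R$ sets, spread $L$ and $c$ intervals in total is realized by a cell with $m$ machines. That is, writing $t_n=nG+\lambda y_n$:*

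1. *If $y$ is an infinite solution, then $t$ is feasible.*
2. *If $t$ is feasible, then each increment $y_{n+1}-y_n$ either lies in $S_1$ or is at least $L+1$. Call an increment of the second kind a break. Every stretch of $y$ without a break is a solution.*

*The processing times are affine functions of the interval endpoints, with rational coefficients from a finite set that depends only on $m,R,L,c$.*

The difficulty is that $m$ processing times create about $m^2/2$ holes, whose widths we cannot choose. We make the processing times so large that almost all holes lie far from the multiples of $G$, where they do no harm. We overlap the remaining holes to cover exactly the intervals we want to forbid. The number of machines does not depend on how precisely the endpoints are specified.

### 5.2. Register Systems

**Definition 3 (Register System).** A *register system* consists of a finite directed graph with at least one arc and a number $d\ge2$ of registers. Loops are allowed. For each register $j$, every vertex $q$ has a *guard* $J_j(q)\subseteq[0,1]$, and every arc $(q,q')$ has an *update* $D_j(q,q')\subseteq[-1,1]$. Guards and updates are nonempty compact intervals.

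A *run* is a walk $(q_s)$ together with values $v_{s,j}$ satisfying
$$v_{s,j}\in J_j(q_s),\qquad v_{s+1,j}-v_{s,j}\in D_j(q_s,q_{s+1}).$$

We represent each step of a run by $d+1$ consecutive parts: one reference part and one part per register. Each release time has a large offset that names the vertex and the register, and a small offset that stores the value.

**Lemma 3 (Encoding).** *For each register system there is a window system with $R=d+1$, whose parameters $L$ and $c$ depend only on the graph and on $d$, such that:*

1. *An infinite run gives an infinite solution.*
2. *A solution with at least $(\ell+1)R$ terms gives a run with $\ell$ vertices.*
3. *An infinite solution with $y_{n+k}=y_n$ for all $n$ gives a run that repeats after $k/R$ steps.*

*Each interval endpoint is an integer depending only on the graph and on $d$, plus either $0$ or an endpoint of a guard or an update.*

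Every break costs time, so the two lemmas together turn the existence of long runs into a question about throughput.

**Proposition 2 (Simulation).** *Fix a graph and $d$. For every sufficiently large $m$, there is an integer $G$ such that each register system on this graph has an associated cell with $m$ machines and the following properties.*

1. *If the system has an infinite run, then $C^*=G$.*
2. *If the lengths of its runs are bounded, then $C^*>G$.*
3. *If a cycle of degree $k$ has cycle time $G$, then some infinite run repeats after $k/(d+1)$ steps.*

*If all guard and update endpoints are multiples of $1/B$, rescaling time makes all data integers of size $O(B)$. These can be computed in time polynomial in $\log B$.*

### 5.3. Degree and Complexity

A single register can follow a rotation of the circle. Such a rotation has a long period when its angle has a large denominator, and no period when its angle is irrational.

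**Theorem 2 (No Bound on the Degree).** *For every sufficiently large fixed $m$:*

1. *For every integer $b\ge2$, there is a cell with $m$ machines and integer data of size $O(b)$ in which $b\le\kappa<\infty$.*
2. *There is a cell with $m$ machines in which an aperiodic schedule attains $C^*$ and no cycle does.*

Thus the dependence on the data in Proposition 1(1) is unavoidable, as is the assumption of rational data for the existence of an optimal cycle. With four registers we can simulate a counter machine.

**Theorem 3 (Complexity).** *For every sufficiently large fixed $m$, the following problem is PSPACE-complete: given a cell with $m$ machines and integer data in binary, and a rational number $C$, decide whether $C^*\le C$.*

Any bound on $\kappa$ in terms of $m$ would have made this problem polynomial, since it would leave one linear program for each of finitely many move sequences.

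## 6. Closing Remarks

Agnetis's bound holds for two and three machines and fails for all longer cells. Beyond some fixed length, optimal cycles can be arbitrarily long and exact optimization is intractable, although cycles of degree $k$ come within a factor $1+(m-1)/k$ of optimal.

The thresholds on $m$ in Theorems 2 and 3 are very large, and we have not tried to reduce them. We do not know whether the degree is bounded for four machines. Our constructions also use unequal processing times, so the conjecture restricted to equal processing times is not settled here.

## References

Agnetis A (2000) Scheduling no-wait robotic cells with two and three machines. *Eur. J. Oper. Res.* 123(2):303–314.

Alur R, Henzinger TA, Vardi MY (1993) Parametric real-time reasoning. *Proc. 25th ACM STOC*, 592–601.

Brauner N (2008) Identical part production in cyclic robotic cells: Concepts, overview and open questions. *Discrete Appl. Math.* 156(13):2480–2492.

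Che A, Chu C, Levner E (2003) A polynomial algorithm for 2-degree cyclic robot scheduling. *Eur. J. Oper. Res.* 145(1):31–44.

Crama Y, van de Klundert J (1997) Cyclic scheduling of identical parts in a robotic cell. *Oper. Res.* 45(6):952–965.

Dawande M, Geismar HN, Sethi SP (2005) Dominance of cyclic solutions and challenges in the scheduling of robotic cells. *SIAM Rev.* 47(4):709–721.

*Degree of the dominant cycles in no-wait robotic cells.* Report hal-00259541, HAL.

Fischer PC, Meyer AR, Rosenberg AL (1968) Counter machines and counter languages. *Math. Systems Theory* 2:265–283.

Levner E, Kats V, Levit VE (1997) An improved algorithm for cyclic flowshop scheduling in a robotic cell. *Eur. J. Oper. Res.* 97(3):500–508.

Mangione F, Brauner N, Penz B (2003) Optimal cycles for the robotic balanced no-wait flow shop. Report hal-00259546, HAL.

Minsky ML (1967) *Computation: Finite and Infinite Machines* (Prentice-Hall).

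Pavlov SV (2013) On optimal cycles for regular balanced no-wait robotic cell problems. *Diskretn. Anal. Issled. Oper.* 20(1):45–57.

Savitch WJ (1970) Relationships between nondeterministic and deterministic tape complexities. *J. Comput. System Sci.* 4(2):177–192.

Stockmeyer LJ, Meyer AR (1973) Word problems requiring exponential time. *Proc. 5th ACM STOC*, 1–9.

## Appendix: Proofs

### A.1. Proofs in Section 3

**Proof of Remark 1.** Discard any initial transient. For a fixed order of the activities, feasibility is a system of weak linear inequalities in the differences of release times. This system is invariant under $n\mapsto n+k$, so the averages
$$t^{(N)}_n=\frac1N\sum_{s=0}^{N-1}(t_{n+sk}-t_{sk})$$
also satisfy it. They increase in $n$, vanish at $n=0$, and obey
$$t^{(N)}_{n+k}-t^{(N)}_n=\frac{t_{n+Nk}-t_n}{N}\to kC.$$
Hence they are bounded for each $n$. Any pointwise limit along a subsequence is the required cycle. ∎

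**Proof of Lemma 1.** Consider two parts released $\Delta>0$ apart. Under (F1), condition (F2) reads $\Delta+z_{i-1}-z_i\ge3\delta+2\varepsilon$ for all $i$. This is equivalent to $\Delta\ge g$.

Assume $\Delta\ge g$, and compare the earlier part's $A_i$ with the later part's $A_j$.

- If $j=i$, then (F1) holds because $g\ge2\delta+2\varepsilon$.
- If $j>i$, it holds because $z_j-z_i\ge(j-i)(\delta+2\varepsilon)$. The same inequality covers two activities of a single part.
- If $j<i$, put $k=i-j$, so that $z_i-z_j=P_{ji}+k(\delta+2\varepsilon)$. Depending on which activity comes first, (F1) requires
$$z_i-z_j-\Delta\ge k\delta+2\varepsilon\quad\text{or}\quad\Delta-(z_i-z_j)\ge(k+2)\delta+2\varepsilon.$$
This says exactly that $\Delta\notin H_{ji}$.

Finally, the right endpoint of $H_{ji}$ is at most $k\max_l p_l+4k(\delta+\varepsilon)=kg\le mg$. ∎

**Proof of Proposition 1.** (1) The intervals that make up $F$ are open and have integer endpoints. Rounding all release times down therefore preserves feasibility. So does reducing a gap larger than $mg$ to $mg$. We may thus restrict to integer gaps in $[g,mg]$. Any $m$ consecutive gaps sum to at least $mg$, so only sums of at most $m-1$ gaps need to be checked.

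Form a directed graph whose vertices are the $(m-2)$-tuples of such gaps. Each $(m-1)$-tuple whose consecutive sums all avoid $F$ gives an arc from its first $m-2$ entries to its last $m-2$ entries. The weight of this arc is its last entry.

Feasible gap sequences correspond to infinite walks. Hence $C^*$ is the minimum mean weight of a closed walk, and it is attained by one of length at most $(mg)^{m-2}$. Such a walk can be guessed one arc at a time, storing only its first vertex, current vertex, length and weight. Savitch's (1970) theorem gives membership in PSPACE.

(2) Fix $\eta>0$ and a feasible schedule with cycle time below $C^*+\eta$. Some $k-1$ consecutive gaps in it sum to at most $(k-1)(C^*+\eta)$. Append a gap of length $mg$ and repeat this block. The result is feasible by Lemma 1. Since $g\le C^*$, its cycle time is at most $(1+(m-1)/k)(C^*+\eta)$. ∎

### A.2. Proofs in Section 4

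**Proof of Theorem 1.** Put
$$r=m-2,\qquad a=\delta/m,\qquad w=2\delta m+4\varepsilon.$$
We treat $g$ as a large parameter, and $O(1)$ denotes a quantity bounded independently of $g$.

*Step 1: The Cell.* Set
$$p_2=g-4\delta-4\varepsilon,\qquad p_m=g+a-2\delta(m+1)-6\varepsilon.$$
Call the other $r$ machines, $1,3,\dots,m-1$, *short*. Give them a common processing time, chosen so that
$$P_{0,m-1}+2\varepsilon(m-2)=rg+(r-1)a.$$
This time is $(1-1/r)g+O(1)$. For large $g$, all processing times are positive and $p_2$ is the largest, so $g$ has the meaning given in Section 3.

By (1),
$$H_{0,m-1}=rg+\big((r-1)a,\ (r-1)a+w\big).\tag{2}$$
The hole $H_{0,m}$ has right endpoint $(r+1)g+ra$ and width greater than $ra$. Therefore
$$H_{0,m}\supseteq(r+1)g+[0,ra).\tag{3}$$

Every other hole comes from a block of consecutive machines that omits some short machine. If the block contains no short machine, it is $\{2\}$ or $\{m\}$, and its hole lies in $(0,g)$. Otherwise it contains between $1$ and $r-1$ short machines. Its hole is then at distance at least $g/r-O(1)$ from every multiple of $g$.

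*Step 2: A Cycle of Degree $2r$.* Write the gaps as $g+x_n$. Let $x$ have period $2r$, with $x_0=w$, $x_r=0$ and all other terms equal to $a$.

A sum of $\ell<m$ consecutive gaps is $\ell g+O(1)$, and longer sums are at least $mg$. For large $g$, it therefore suffices to check sums of $r$ gaps against $H_{0,m-1}$ and sums of $r+1$ gaps against $H_{0,m}$.

Any $r$ consecutive slacks include exactly one whose index is divisible by $r$. Their sum is $(r-1)a$ or $(r-1)a+w$, which (2) allows. Any $r+1$ consecutive slacks either include the term $w>ra$ or sum to $ra$. The schedule is thus feasible, with mean slack
$$\frac{w+2(r-1)a}{2r}.\tag{4}$$

*Step 3: Cycles of Lower Degree.* Take a cycle of degree $k\le2r-1$, with slacks $x_n\ge0$ of mean $\bar x$. By (3),
$$\bar x\ge\frac{ra}{r+1}>\frac{(r-1)a}{r}.$$
So some $r$ consecutive slacks sum to more than $(r-1)a$. By (2), they sum to at least $(r-1)a+w$.

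These slacks lie within $\lceil r/k\rceil$ periods. Also $k\lceil r/k\rceil\le2r-1$: the left side equals $k$ if $k\ge r$, and is at most $r+k-1$ otherwise. Hence
$$\bar x\ge\frac{w+(r-1)a}{2r-1}.\tag{5}$$
The quantity (4) is smaller than the bound (5) exactly when $2(r-1)^2a<w$. This holds because $2(r-1)^2a<2\delta m\le w$. ∎

### A.3. Proofs in Section 5

**Proof of Lemma 2.** Put $\Lambda=RL+1$. Call each component of $(-\Lambda,\Lambda)\setminus S_r$ a *target of lag $r$*. There are $c+R$ targets, each an open interval of length between $1$ and $2\Lambda$.

Let $K=4\Lambda$ and $H=(c+R)(K+1)$. Assign $K+1$ of the indices $1,\dots,H$ to each target, and let $r_h$ be the lag of the target of index $h$. For $m\ge m_0:=4H+2R$, set
$$N=m-2H-R-2,\qquad\lambda=2m+2,\qquad Q=H+R+2,$$
$$\gamma=5\lambda\Lambda,\qquad G=Q\gamma,\qquad g=G-\lambda L.$$

*Step 1: The Cell.* We choose $m+1$ marks $s_0<\dots<s_m$ on the line and put $p_i=s_i-s_{i-1}$. The hole of two marks is then
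$$H_{ji}=\big(s_i-s_j,\ s_i-s_j+2(i-j)+2\big),$$
and has width at most $\lambda$. Each mark is a nominal position plus an offset, as follows.

| Group | Nominal positions | Offsets |
|---|---|---|
| $0$ | $0$, taken $N+1$ times | $0,1,\dots,N$ |
| $h=1,\dots,H$ | $-h\gamma$ and $r_hG-h\gamma$ | $0$ and $b_h$ |
| $H+j$, for $j=1,\dots,R$ | $jG-(H+j)\gamma$ | $0$ |
| $Q-1$ | $-(Q-1)\gamma-G$ and $-(Q-1)\gamma$ | $\lambda L+4$ and $0$ |

We choose the $b_h$ in Step 2, with $|b_h|\le\lambda\Lambda$. All offsets are then at most $\lambda\Lambda$ in absolute value. Distinct nominal positions are at least $\gamma$ apart, so the order of the marks does not depend on the $b_h$.

The two leftmost marks form group $Q-1$, and they are $g-4$ apart. Every other pair of consecutive nominal positions is at most $G-\gamma$ apart. To the right of $0$, this is ensured by groups $H+1,\dots,H+R$. All other processing times are therefore at most
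$$G-\gamma+2\lambda\Lambda\le g-4.$$
Thus $g=\max_i p_i+4$, as the notation requires.

*Step 2: The Intended Holes.* The two marks of a group $h\le H$, $h\ge1$, enclose all of group $0$. Their hole is $r_hG+(b_h,b_h+w_h)$, where the width $w_h$ does not depend on the offsets and
$$\lambda/2\le2N+6\le w_h\le\lambda.$$

Take a target $(u,v)$ of lag $r$, and number its indices $h_0,\dots,h_K$. For $h=h_\sigma$, set
$$b_h=\lambda u+\frac\sigma K\big(\lambda(v-u)-w_h\big).$$
Since $w_h\le\lambda(v-u)$, each interval $(b_h,b_h+w_h)$ lies in $(\lambda u,\lambda v)$. The first starts at $\lambda u$, and the last ends at $\lambda v$.

The right endpoint of interval $\sigma$ exceeds the left endpoint of interval $\sigma+1$ by
$$\Big(1-\frac\sigma K\Big)w_{h_\sigma}+\frac{\sigma+1}{K}w_{h_{\sigma+1}}-\frac{\lambda(v-u)}K>\frac\lambda2-\frac{2\lambda\Lambda}{K}=0.$$
So the union of these holes is exactly $rG+\lambda(u,v)$.

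*Step 3: The Other Holes.* Holes within group $0$ or group $Q-1$ lie in $(0,g)$. The nominal positions in group $i$ are congruent to $-i\gamma$ modulo $G$. A hole between different groups is therefore at distance at least
$$\gamma-2\lambda\Lambda-\lambda>\lambda L$$
from every multiple of $G$.

*Step 4: The Two Properties.* Let $y$ be an infinite solution. For every $r\ge1$, the difference $t_{n+r}-t_n$ lies in $rG+\lambda[-L,L]$. It is at least $g$ and avoids the holes of Step 3. It avoids the intended holes of other lags because $G>2\lambda\Lambda$. It avoids those of lag $r$ because $y_{n+r}-y_n\in S_r$. This proves (1).

Now let $t$ be feasible. Every gap is at least $g$, so every increment of $y$ is at least $-L$. By Step 2, it avoids $(-\Lambda,\Lambda)\setminus S_1$. It therefore lies in $S_1$ or is at least $\Lambda\ge L+1$.

On a stretch without a break, $|y_{n+r}-y_n|\le RL<\Lambda$ for $r\le R$. Step 2 then forces $y_{n+r}-y_n\in S_r$. This proves (2). The claim about the processing times follows from the formula for $b_h$. ∎

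**Proof of Lemma 3.**

*Step 1: The Window System.* A *letter* is a triple $(q,j,\phi)$, where $q$ is a vertex, $0\le j\le d$ and $\phi\in\mathbb Z_2$. Join letters by the arcs
$$(q,j,\phi)\to(q,j+1,\phi)\quad\text{for }j<d,\qquad(q,d,\phi)\to(q',0,\phi+1)\quad\text{for each arc }(q,q').$$
The *phase* of a letter is $R\phi+j$ modulo $2R$. It increases by one along each arc, and $2R\ge6$.

For $1\le r\le R$, call $(\alpha,\beta)$ an *$r$-pair* if a walk of length $r$ leads from $\alpha$ to $\beta$. The two letters then have different phases. Give each such pair an interval:
$$I(\alpha,\beta)=\begin{cases}
J_j(q),&\alpha=(q,0,\phi),\ \beta=(q,j,\phi),\\
\{0\},&\alpha=(q,0,\phi),\ \beta=(q',0,\phi+1),\\
D_j(q,q'),&\alpha=(q,j,\phi),\ \beta=(q',j,\phi+1),\ j\ge1,\\
[-1,1],&\text{otherwise.}
\end{cases}$$

Number the letters, and give the $i$th letter $\alpha$ the value $a_\alpha=(R+2)9^i$. These values have the following property, by uniqueness of the lowest nonzero base-$9$ term.

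> $(\ast)$ An integer combination of the $a_\alpha$, with coefficients in $[-8,8]$ not all zero, has absolute value at least $R+2$.

Let $S_r$ be the union of the intervals $a_\beta-a_\alpha+I(\alpha,\beta)$ over all $r$-pairs. By $(\ast)$, these intervals are at mutual distance at least $R\ge1$.

Given an infinite run, put $v_{s,0}=0$ and
$$y_{Rs+j}=a_{(q_s,\,j,\,s\bmod2)}+v_{s,j}.$$
This is a solution, which proves (1).

*Step 2: Recovering the Letters.* Let $y$ be a finite solution, or a periodic solution extended to all integers. Each increment $y_{n+1}-y_n$ is within $1$ of $a_\beta-a_\alpha$ for a unique arc $e_n=(\alpha,\beta)$. Write $[e_n]$ for the formal difference $\beta-\alpha$.

For $r\in\{2,3\}$, the number $y_{n+r}-y_n$ is within $r$ of the value of $[e_n]+\dots+[e_{n+r-1}]$. It is also within $1$ of $a_\zeta-a_\xi$ for some $r$-pair $(\xi,\zeta)$. Since $r+1<R+2$, property $(\ast)$ gives the formal identity
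$$[e_n]+\dots+[e_{n+r-1}]=\zeta-\xi.\tag{6}$$

For $r=2$, some letter must cancel. Either $e_n$ ends where $e_{n+1}$ starts, which we call a *forward* junction, or $e_{n+1}$ ends where $e_n$ starts, a *backward* junction. The phases prevent both from holding.

Suppose two successive junctions have different directions. Let $e_{n+1}=(\alpha,\beta)$ be the arc between them, and let $\alpha$ have phase $f$. There are two cases.

- Both neighboring arcs end at $\alpha$. The sum in (6) with $r=3$ is $\alpha+\beta$ minus two letters of phase $f-1$.
- Both neighboring arcs start at $\beta$. The sum is two letters of phase $f+2$ minus $\alpha+\beta$.

In either case nothing further cancels, which contradicts (6). So all junctions have the same direction.

If they are all backward, replace $y_n$ by $-y_{-n}$. This is again a solution, with its increments in reverse order. We may thus assume that the arcs form a walk $(\alpha_n)$ through the letters.

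*Step 3: Recovering the Values.* Put $u_n=y_n-a_{\alpha_n}$, so that $|u_{n+1}-u_n|\le1$. For $r\le R$, the number $y_{n+r}-y_n$ is within $R$ of $a_{\alpha_{n+r}}-a_{\alpha_n}$. By $(\ast)$, the interval of $S_r$ that contains it belongs to the pair $(\alpha_n,\alpha_{n+r})$. Hence
$$u_{n+r}-u_n\in I(\alpha_n,\alpha_{n+r}).\tag{7}$$

Letters with $j=0$ occur every $R$ positions, and by (7) they all have the same value of $u$. Any two terms of $u$ therefore differ by at most $2R$. The system has spread $L=\max_\alpha a_\alpha+2R$.

Each complete block of letters $(q,0,\phi),\dots,(q,d,\phi)$, starting at position $n$, gives the vertex $q$ and the values $v_j=u_{n+j}-u_n$. By (7), successive blocks form a run. Any $(\ell+1)R$ terms contain $\ell$ complete blocks, which proves (2).

If $y$ has period $k$, then so do the arcs, the letters and $u$. Thus $R$ divides $k$, and the run repeats after $k/R$ steps. This proves (3). ∎

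**Proof of Proposition 2.** Apply Lemma 2 to the window system of Lemma 3. Consider a feasible schedule, and let $\beta_n$ be the number of breaks among the first $n$ increments of $y$. Each break contributes at least $L+1$, and each of the $\beta_n+1$ stretches contributes at least $-L$. Hence
$$t_n-t_0\ge nG+\lambda(\beta_n-L).\tag{8}$$
In particular, $C^*\ge G$.

An infinite run gives a bounded infinite solution, and so a feasible schedule with cycle time $G$. This proves (1).

If no run has $\ell$ vertices, every stretch without a break has fewer than $(\ell+1)R$ terms. Then (8) gives $C^*\ge G+\lambda/((\ell+1)R)$, which proves (2).

A cycle with cycle time $G$ has a periodic $y$. By (8) it has no break, since one break would recur in every period. Lemma 3(3) now gives (3).

The claim about integer data follows from the final sentences of Lemmas 2 and 3. ∎

**Proof of Theorem 2.** Fix $\theta\in(0,1)$. Take the graph on $\{0,1\}$ with all four arcs, and $d=2$. Let every guard be $[0,1]$, and set
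$$D_1(q,q')=\{\theta-q'\},\qquad D_2(q,q')=\{0\}.$$
There is an infinite run in which $v_{s,1}$ is the fractional part of $s\theta$. So the associated cell has a schedule that attains $C^*=G$. Its number of machines does not depend on $\theta$.

If a run repeats after $\ell$ steps, summing the updates shows that $\ell\theta$ is an integer. By Proposition 2(3), the degree $k$ of any optimal cycle therefore satisfies $k\theta/3\in\mathbb Z$.

For $\theta=1/b$, this gives $\kappa\ge3b$. After rescaling, the data are integers of size $O(b)$, and $\kappa$ is finite by Proposition 1. For irrational $\theta$, no optimal cycle exists. ∎

**Proof of Theorem 3.** Membership is Proposition 1(1). For hardness we use the following standard fact.

> There is a fixed deterministic machine with three counters, and a polynomial-time map from quantified Boolean formulas to binary integers $w\le B$, with this property. Started with counters $(w,0,0)$, the machine halts in fewer than $B$ steps, no counter exceeds $B$, and it accepts if and only if the formula is true. Its instructions are increment, decrement of a positive counter, branch on zero, accept and reject.

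Indeed, deciding the truth of such formulas is PSPACE-complete (Stockmeyer and Meyer 1973). Fix a polynomial-space Turing machine for this problem. Store the two halves of its tape in two counters, and use the third for arithmetic (Minsky 1967, Fischer et al. 1968). The counters then have polynomially many bits. So does the number of steps, because a halting computation repeats no configuration.

We build a register system with $d=4$. The first three registers hold the counters divided by $B$, and the fourth is a timer.

*Vertices and guards.* There is one vertex for each instruction other than a branch. A branch has two vertices, one for each outcome, with guards $\{0\}$ and $[1/B,1]$ on the tested register. An additional vertex *start* has guards that fix the registers at $(w/B,0,0,0)$. All other guards are $[0,1]$.

*Arcs and updates.* Arcs lead from each vertex to the vertex or vertices of the next instruction, and from *start* to those of the first instruction. Along these arcs, each counter register changes by $0$ or $\pm1/B$, as the instruction prescribes, and the timer increases by $1/B$. One further arc leads from *accept* to *start*, with all updates equal to $[-1,1]$. No arc leaves *reject*.

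The graph does not depend on the formula, and all endpoints are multiples of $1/B$.

If the formula is true, repeating the accepting computation gives an infinite run. Suppose it is false. The timer stays in $[0,1]$, so every run must reach *start* or end within $B+1$ steps. From *start*, the guards and updates force it to follow the actual computation, which stops at *reject* within $B$ further steps. The lengths of the runs are therefore bounded.

By Proposition 2, the associated cell has $C^*\le G$ if and only if the formula is true. Its number of machines is fixed, and its rescaled data and threshold are computable in polynomial time. ∎
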